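\documentclass[12pt,letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\aut}{\operatorname{aut}}

\begin{document}

\title{A short proof of first order distinguishability\\ of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathbf{k}_\alpha$ be the least quantifier depth of a first order (FO) sentence that holds in exactly one of two independent samples of $G(n,n^{-\alpha})$. For irrational $\alpha\in(0,1)$, Hershko and Zhukovskii proved that $\mathbf{k}_\alpha=O_p(\frac{\ln n}{\ln\ln n})$ by constructing a large family of asymmetric strictly balanced graphs. We give a two-page proof that needs no such family and yields an exponentially smaller bound. We also give short proofs of their two other bounds on $\mathbf{k}_\alpha$. Altogether, with high probability:
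\begin{itemize}
\item $\mathbf{k}_\alpha=O(\ln\ln n)$ for every irrational $\alpha\in(0,1)$;
\item for suitable irrational $\alpha$, $\mathbf{k}_\alpha$ grows arbitrarily slowly along a subsequence;
\item $\mathbf{k}_\alpha=\Omega(\ln\ln\ln n)$ whenever $\alpha$ has finite irrationality measure.
\end{itemize}
The first bound comes from a colouring of vertices that is definable with few quantifiers and is so unpredictable that some colour of one graph is missing from the other.
\end{abstract}

\section{Introduction}

This paper is about the number of nested quantifiers needed to tell two independent sparse random graphs apart. We work with first order (FO) sentences built from adjacency and equality. For graphs $G_1,G_2$, the \emph{FO distinguishability} $k(G_1,G_2)$ is the least quantifier depth of a sentence that is true in exactly one of them. It is infinite if the graphs are isomorphic.

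For dense random graphs this parameter is well understood. Kim, Pikhurko, Spencer, and Verbitsky~\cite{KPSV} showed that for two independent samples of $G(n,1/2)$ it equals $\log_2n+O(\ln\ln n)$ with high probability (w.h.p.), and Benjamini and Zhukovskii~\cite{BZ} determined it up to an additive constant.

Now let $\alpha\in(0,1)$, let $\mathbf{G}_n^1,\mathbf{G}_n^2\sim G(n,n^{-\alpha})$ be independent, and put $\mathbf{k}_\alpha=\mathbf{k}_\alpha(n)=k(\mathbf{G}_n^1,\mathbf{G}_n^2)$. If $\alpha$ is irrational, the zero-one law of Shelah and Spencer~\cite{SS} implies that $\mathbf{k}_\alpha\to\infty$ in probability. The main theorem of Hershko and Zhukovskii~\cite{HZ}, which settled a conjecture from~\cite{BZ}, limits the rate of this growth.

\begin{theorem}[T. Hershko, M. Zhukovskii~\cite{HZ}]\label{thm:HZ}
For every irrational $\alpha\in(0,1)$, we have $\mathbf{k}_\alpha=O_p\left(\frac{\ln n}{\ln\ln n}\right)$.
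\end{theorem}

Its authors suggested that the bound might be lowered to $O(\ln\ln n)$. Our main result does this, and so contains Theorem~\ref{thm:HZ}. Only one of the two graphs has to be random.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$ be such that $1/\alpha$ is not an integer. There is a constant $C=C(\alpha)$ such that, uniformly over all graphs $H$ on $n$ vertices, $\mathbf{G}\sim G(n,n^{-\alpha})$ satisfies $k(\mathbf{G},H)\le C\ln\ln n$ w.h.p. In particular, w.h.p.\ $\mathbf{k}_\alpha\le C\ln\ln n$.
\end{theorem}

Two further bounds on $\mathbf{k}_\alpha$ are proved in~\cite{HZ}. They play no part in the proof of Theorem~\ref{thm:main}, but they also have short proofs, which we include. The first was obtained there for a specially constructed $\alpha$.

\begin{theorem}[cf.~\cite{HZ}]\label{thm:slow}
Let $f(n)\to\infty$. For every $\alpha$ in a comeagre set of irrational numbers in $(0,1)$, there are integers $n_1<n_2<\cdots$ such that $\mathbb{P}\left(\mathbf{k}_\alpha(n_i)\le f(n_i)\right)\to1$ as $i\to\infty$.
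\end{theorem}

The \emph{irrationality measure} of $\alpha$ is the infimum of those $d$ for which only finitely many fractions $u/w$ satisfy $|\alpha-u/w|\le w^{-d}$. It equals $2$ for almost every $\alpha$.

\begin{theorem}[\cite{HZ}]\label{thm:lower}
If an irrational $\alpha\in(0,1)$ has irrationality measure less than $d_0$, where $d_0>2$, then w.h.p.\ $\mathbf{k}_\alpha\ge\frac{1}{\ln d_0}\ln\ln\ln n$.
\end{theorem}

The proof of Theorem~\ref{thm:HZ} in~\cite{HZ} finds a subgraph of $\mathbf{G}_n^1$ that is absent from $\mathbf{G}_n^2$. It applies the second moment method to a large family of asymmetric strictly balanced graphs, and most of the work goes into constructing that family. Our proof of Theorem~\ref{thm:main} counts no subgraphs. We give distinct colours to a bounded number of vertices and grow a sequence of layers from them. Each new vertex is coloured by the multiset of colours of its neighbours in the preceding layer. A colour in layer $h$ can be described with $O(h)$ nested quantifiers, yet it records exponentially many (in $h$) independent random choices. For a suitable $h=O(\ln\ln n)$, it is therefore unlikely to be one of the polynomially many colours that occur in $H$. The only concentration tool needed is Chebyshev's inequality for a binomial variable.

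The closest earlier argument is due to Shelah~\cite{Shelah}, in his proof that the zero-one law for $G(n,n^{-\alpha})$ fails in stronger logics. He grows disjoint definable sets from a vertex, exposes edges stage by stage, and controls the sizes of the sets by switching between an expanding and a contracting step. Our layers follow this scheme. What we add is the branching, which makes the information in a colour grow exponentially, and the count of colours. The colouring rule is that of colour refinement~\cite{IL}. Vertices are also described through their neighbours in previously described sets in~\cite{KPSV}, where this leads to depth $O(\log^*n)$ for $\alpha=1/4$.

Section~\ref{sec:layers} introduces the layers, and Section~\ref{sec:upper} completes the proof of Theorem~\ref{thm:main}. These two sections use no outside results. Theorems~\ref{thm:slow} and~\ref{thm:lower} are proved in Sections~\ref{sec:slow} and~\ref{sec:lower}.

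\subsubsection*{Notations and conventions}

We write $[n]=\{1,\dots,n\}$ and $p=n^{-\alpha}$, and $\mathbf{G}\sim G(n,p)$ has vertex set $[n]$. The numbers of vertices, edges and automorphisms of a graph $H$ are $v(H)$, $e(H)$ and $\aut(H)$. Random objects are set in boldface. We write $\boldsymbol{\xi}_n=O_p(a_n)$ if $\boldsymbol{\xi}_n/a_n$ is bounded in probability as $n\to\infty$. Implicit constants may depend on $\alpha$, and $n$ is always assumed to be large.

\section{The layers}\label{sec:layers}

\subsection{Definition}

Fix positive integers $r$ and $T$, and a sequence $\vec t=(t_0,\dots,t_{h-1})$ with entries in $[T]$.

\begin{definition}
Let $\vec y=(y_1,\dots,y_r)$ be distinct vertices of a graph $G$. The \emph{layers} grown from $\vec y$ are $U_0=\{y_1,\dots,y_r\}$ and, for $0\le j<h$,
\[
U_{j+1}=\{z\notin U_0\cup\dots\cup U_j:\ z\text{ has exactly $t_j$ neighbours in }U_j\}.
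\]
These $t_j$ neighbours are the \emph{parents} of $z$. The \emph{colour} of $y_i$ is $i$, and the colour of $z\in U_{j+1}$ is the multiset of colours of its parents. Let $\mathcal{C}(G,\vec t\,)$ be the set of colours that occur in the last layer $U_h$ for at least one choice of $\vec y$.
\end{definition}

Every such colour is determined by $\vec y$ and one more vertex, so
\begin{equation}\label{eq:few}
|\mathcal{C}(G,\vec t\,)|\le v(G)^{r+1}.
\end{equation}

\begin{lemma}\label{lem:depth}
If $\mathcal{C}(G_1,\vec t\,)\ne\mathcal{C}(G_2,\vec t\,)$, then $k(G_1,G_2)\le r+1+(T+1)h$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that ``$z\in U_j$'' and ``$z\in U_j$ has colour $c$'' are expressed by formulas of depth at most $(T+1)j$ in the free variables $\vec y,z$. For $j=0$, equalities suffice. For the inductive step, note that saying ``exactly $m$ neighbours of $z$ satisfy $\psi$'' adds at most $m+1$ to the depth of $\psi$. This gives the formula for $z\in U_{j+1}$. Such a vertex has colour $c$ if and only if, for each element $c'$ of $c$, the number of its neighbours in $U_j$ with colour $c'$ is the multiplicity of $c'$ in $c$. All multiplicities are at most $T$, so the induction goes through. Quantifying existentially over $z$ and distinct $y_1,\dots,y_r$ now expresses $c\in\mathcal{C}(G,\vec t\,)$.
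\end{proof}

\subsection{Properties}

Suppose that $1/\alpha$ is not an integer. Put $a=\lfloor1/\alpha\rfloor$ and $\gamma=1-a\alpha$, so that $0<\gamma<\alpha$. Fix an integer $T$ so large that $\varepsilon=1/T$ satisfies
\[
2\varepsilon\le\gamma\le\alpha-(4a+2)\varepsilon .
\]
In particular, $a<T$ and $2\varepsilon\le1-\alpha$. Set
\[
r=2T,\qquad h=1+T\lceil2\log_2\ln n\rceil .
\]
About $n^{1-t(\alpha-\beta)}$ vertices of $\mathbf{G}$ have exactly $t$ neighbours in a given set of size $n^\beta$, if $\beta<\alpha$. The next claim lets us keep this exponent away from both $0$ and $\alpha$.

\begin{claim}\label{cl:t}
For every $\beta\in[0,\alpha-\varepsilon]$ there is $t=t(\beta)\in[T]$ with
\[
2\varepsilon\le1-t(\alpha-\beta)\le\alpha-2\varepsilon .
\]
For $\beta<4\varepsilon$ we take $t(\beta)=a$.
\end{claim}

\begin{proof}
If $\beta<4\varepsilon$, then $1-a(\alpha-\beta)=\gamma+a\beta$ lies in the required interval. Otherwise $\varepsilon\le\alpha-\beta\le\alpha-4\varepsilon$. As $t$ runs from $0$ to $T$, the numbers $1-t(\alpha-\beta)$ then descend from $1$ to a non-positive value, in steps no longer than the interval. So one of them lies in it.
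\end{proof}

Grow layers $\mathbf{U}_0,\dots,\mathbf{U}_h$ in $\mathbf{G}$ from $\vec y=(1,\dots,r)$, choosing $\vec{\mathbf{t}}$ along the way. Having found $\mathbf{U}_j$, let $\boldsymbol{\beta}_j=\log_n|\mathbf{U}_j|$ and $\mathbf{t}_j=t(\boldsymbol{\beta}_j)$. (Put $\mathbf{t}_j=1$ if $\boldsymbol{\beta}_j\notin[0,\alpha-\varepsilon]$.) Note that $\mathbf{t}_0=a$.

\begin{lemma}\label{lem:sizes}
W.h.p.\ $n^\varepsilon\le|\mathbf{U}_j|\le n^{\alpha-\varepsilon}$ for all $j\in[h]$, and $\mathbf{t}_1\cdots\mathbf{t}_{h-1}\ge\ln^2n$.
\end{lemma}

\begin{proof}
Let $0\le j<h$. Reveal $\mathbf{U}_0,\dots,\mathbf{U}_j$, and suppose that $\mathbf{U}_1,\dots,\mathbf{U}_j$ obey the size bounds. So far we have only looked at pairs of vertices that meet $\mathbf{U}_0\cup\dots\cup\mathbf{U}_{j-1}$. The pairs between $\mathbf{U}_j$ and the $n-o(n)$ vertices outside the revealed layers are unexposed. Hence $|\mathbf{U}_{j+1}|$ is binomial with mean
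\[
(n-o(n))\binom{|\mathbf{U}_j|}{\mathbf{t}_j}p^{\mathbf{t}_j}(1-p)^{|\mathbf{U}_j|-\mathbf{t}_j}=\Theta\left(n^{1-\mathbf{t}_j(\alpha-\boldsymbol{\beta}_j)}\right),
\]
where we used $\mathbf{t}_j\le T\le|\mathbf{U}_j|$ and $p|\mathbf{U}_j|\le n^{-\varepsilon}$. The mean is $\Omega(n^{2\varepsilon})$ by Claim~\ref{cl:t}. By Chebyshev's inequality, with probability $1-O(n^{-2\varepsilon})$ the size is within a factor of $2$ of its mean, and then
\begin{equation}\label{eq:beta}
\boldsymbol{\beta}_{j+1}=1-\mathbf{t}_j(\alpha-\boldsymbol{\beta}_j)+O(1/\ln n)\in[\varepsilon,\alpha-\varepsilon].
\end{equation}
By the union bound, w.h.p.\ \eqref{eq:beta} holds for all $j<h$.

If $\mathbf{t}_j=1$, then \eqref{eq:beta} and $1-\alpha\ge2\varepsilon$ give $\boldsymbol{\beta}_{j+1}\ge\boldsymbol{\beta}_j+1/T$. This cannot happen $T$ times in a row. So at least $2\log_2\ln n$ of the numbers $\mathbf{t}_1,\dots,\mathbf{t}_{h-1}$ exceed $1$.
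\end{proof}

\begin{lemma}\label{lem:parents}
Condition on $\mathbf{U}_j=U_j$ for all $0\le j\le h$, which fixes $\vec{\mathbf{t}}=\vec t$. Then the parent sets of the vertices in $U_1\cup\dots\cup U_h$ are independent, and the parent set of $z\in U_{j+1}$ is a uniformly random $t_j$-subset of $U_j$.
\end{lemma}

\begin{proof}
The condition specifies, for each $j<h$ and each $z\notin U_0\cup\dots\cup U_j$, whether $z$ has exactly $t_j$ neighbours in $U_j$. For different $(j,z)$ these events concern disjoint sets of pairs, so the corresponding neighbourhoods remain independent. Each event is invariant under permutations of $U_j$, which gives uniformity.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. Fix a graph $H$ on $n$ vertices. Condition on layers $U_0,\dots,U_h$ of $\mathbf{G}$ that satisfy the conclusion of Lemma~\ref{lem:sizes}. This fixes $\vec t$, and with it the set $\mathcal{C}(H,\vec t\,)$. Let $z$ be the smallest vertex of $U_h$. We show that w.h.p.\ its colour is not in $\mathcal{C}(H,\vec t\,)$, using Lemma~\ref{lem:parents} twice.

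\medskip
\textbf{Step 1. The ancestors of $z$ form a tree.} Let $A_h=\{z\}$. For $j=h-1,\dots,1$ in turn, reveal the parents of the vertices of $A_{j+1}$, and let $A_j\subseteq U_j$ be the set of these parents. We have $|A_j|\le T^h=(\ln n)^{O(1)}$. Two distinct vertices of $A_{j+1}$ share a parent with probability at most $T^2/|U_j|\le T^2n^{-\varepsilon}$. So the probability that this ever happens is at most $hT^{2h+2}n^{-\varepsilon}=o(1)$. Condition on an outcome in which it does not. The revealed edges then form a tree with root $z$ and set of leaves $A_1$.

\medskip
\textbf{Step 2. No colour of $z$ is likely.} The parent sets of the leaves have not been revealed, so the colours of the leaves are independent uniformly random $a$-subsets of $[r]$. Let $q_j$ be the maximum, over vertices $w\in A_j$ and colours $c$, of the probability that $w$ has colour $c$. Then
\[
q_1=\binom{r}{a}^{-1}\le\frac1r=\frac1{2T}.
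\]
For $j\ge1$, the colours of the $t_j$ parents of a vertex of $A_{j+1}$ depend on disjoint sets of leaves, so they are independent. A given multiset can be distributed among these parents in at most $t_j!\le T^{t_j-1}$ ways. Hence $Tq_{j+1}\le(Tq_j)^{t_j}$, and therefore
\[
q_h\le(Tq_1)^{t_1\cdots t_{h-1}}\le2^{-\ln^2n}.
\]

By~\eqref{eq:few}, the colour of $z$ belongs to $\mathcal{C}(H,\vec t\,)$ with probability at most $n^{r+1}2^{-\ln^2n}=o(1)$. It always belongs to $\mathcal{C}(\mathbf{G},\vec t\,)$. So, by Lemma~\ref{lem:depth}, w.h.p.
\[
k(\mathbf{G},H)\le r+1+(T+1)h=O(\ln\ln n).
\]
None of the estimates depends on $H$. Conditioning on $\mathbf{G}_n^2=H$ thus gives the bound on $\mathbf{k}_\alpha$. This proves Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:HZ}.\qed

\section{Low upper bounds for generic $\alpha$}\label{sec:slow}

We deduce Theorem~\ref{thm:slow} from the case of rational $\alpha$ by continuity, so only graphs of fixed size are needed. A graph is \emph{strictly balanced} if its density $e(H)/v(H)$ exceeds that of each non-empty proper subgraph. We use the classical Poisson limit theorem for such graphs.

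\begin{theorem}[see {\cite[Chapter 3]{JLR}}]\label{thm:poisson}
Let $H_1,\dots,H_\ell$ be fixed, pairwise non-isomorphic, strictly balanced graphs of density $1/\alpha$. The numbers of their copies in $G(n,n^{-\alpha})$ converge jointly in distribution to independent Poisson variables with means $1/\aut(H_i)$.
\end{theorem}

The construction in the next lemma is a variant of those in~\cite{RV,HZ}. We do not need to know whether any of the resulting graphs is asymmetric.

\begin{lemma}\label{lem:family}
Let $\rho>1$ be rational, and let $\mathcal{H}_v$ be the set of isomorphism classes of strictly balanced graphs with $v$ vertices and $\rho v$ edges. Then $\sum_{H\in\mathcal{H}_v}1/\aut(H)\to\infty$ as $v\to\infty$ with $\rho v\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Take the cycle on $\mathbb{Z}_v$, and let $m=\lfloor v/3\rfloor$. From each vertex $i$, draw
\[
d_i=\lfloor i(\rho-1)\rfloor-\lfloor(i-1)(\rho-1)\rfloor<\rho
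\]
chords to distinct vertices among $i+2,\dots,i+m+1$. For large $v$, this produces $\prod_i\binom{m}{d_i}\ge(m/\rho)^{(\rho-1)v}$ different simple graphs, each with $\rho v$ edges. An arc with $s<v$ vertices contains $s-1$ edges of the cycle, and fewer than $s(\rho-1)+1$ chords start in it. Splitting a proper subset of $\mathbb{Z}_v$ into maximal arcs shows that all these graphs are strictly balanced.

Suppose that $N_H$ of them are isomorphic to $H$. Then exactly $N_H\aut(H)$ bijections $\mathbb{Z}_v\to V(H)$ are isomorphisms from one of them onto $H$. Each such bijection traces a Hamilton cycle of $H$, so it is determined by a starting vertex and a successor for every vertex. By the AM--GM inequality, $N_H\aut(H)\le v\prod_x\deg_H(x)\le v(2\rho)^v$. Summing over $H$, we get
\[
\sum_{H\in\mathcal{H}_v}\frac1{\aut(H)}\ge\frac{(m/\rho)^{(\rho-1)v}}{v(2\rho)^v}\to\infty.\qedhere
\]
\end{proof}

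\begin{prop}\label{prop:rational}
If $\alpha\in(0,1)$ is rational, then $\mathbf{k}_\alpha=O_p(1)$.
\end{prop}

\begin{proof}
Take $\rho=1/\alpha$ and fix $v$ with $\rho v\in\mathbb{Z}$. If $\mathbf{k}_\alpha>v$, then $\mathbf{G}_n^1$ and $\mathbf{G}_n^2$ contain the same members of $\mathcal{H}_v$. Put $q_H=\exp(-1/\aut(H))$. By Theorem~\ref{thm:poisson}, the probability of the latter event tends to
\[
\prod_{H\in\mathcal{H}_v}\bigl(1-2q_H(1-q_H)\bigr)\le\exp\Bigl(-\frac13\sum_{H\in\mathcal{H}_v}\frac1{\aut(H)}\Bigr).
\]
By Lemma~\ref{lem:family}, this is arbitrarily small for large $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
For a positive integer $s$, let $O_s$ be the set of $\alpha\in(0,1)$ such that $\mathbb{P}(\mathbf{k}_\alpha(n)\le f(n))>1-1/s$ for some $n\ge s$. For fixed $n$ this probability is continuous in $\alpha$, so $O_s$ is open. By Proposition~\ref{prop:rational}, $O_s$ contains every rational number in $(0,1)$. Hence $\bigcap_sO_s\setminus\mathbb{Q}$ is comeagre, and it is non-empty by Baire's theorem. For $\alpha$ in this set, choose a suitable $n\ge s$ for each $s$ and pass to an increasing subsequence.
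\end{proof}

\section{The lower bound}\label{sec:lower}

Like~\cite{HZ}, we prove Theorem~\ref{thm:lower} by making the strategy of Shelah and Spencer~\cite{SS} quantitative. We phrase it in terms of closed sets, as in Baldwin and Shelah~\cite{BS}. Keeping the position closed in both graphs reduces the work to one count of extensions, of the kind studied in~\cite{Spencer}.

Choose $d\in(2,d_0)$ larger than the irrationality measure of $\alpha$. There is $c\in(0,\alpha]$ such that
\begin{equation}\label{eq:dioph}
|v-\alpha e|\ge cv^{1-d}\qquad\text{for all integers }v\ge1,\ e\ge0.
\end{equation}
Indeed, for $1\le e\le2v/\alpha$ this follows from $|v/e-\alpha|=\Omega(e^{-d})$, and otherwise the left-hand side is at least $1$. Put
\[
k=\left\lceil\frac{\ln\ln\ln n}{\ln d_0}\right\rceil,\qquad s_0=1,\qquad s_i=\left\lceil\frac{3ks_{i-1}^d}{c}\right\rceil,\qquad M=s_k,\qquad\eta=cM^{1-d}.
\]
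Then $\ln M\le d^k\ln(4k/c)=o(\ln\ln n)$, so $M=(\ln n)^{o(1)}$ and $n^\eta=\exp((\ln n)^{1-o(1)})$. In particular, $2^{M^2}$ and $(M\ln^2n)^M$ are both $n^{o(\eta)}$.

\subsection{Extensions}

For a graph $B$, let $\delta(B)=v(B)-\alpha e(B)$. We identify sets of vertices with the subgraphs they induce. For $A\subseteq B$, the pair $(A,B)$ is \emph{safe} if $\delta(C)>\delta(A)$ for all vertex sets $C$ with $A\subsetneq C\subseteq B$. If $v(B)\le M$, then~\eqref{eq:dioph} improves this to $\delta(C)\ge\delta(A)+\eta$. Given an injection $f:A\to[n]$, an \emph{extension} of $f$ to $B$ is an injection $g:B\to[n]$ that agrees with $f$ on $A$ and maps every edge of $B$ not contained in $A$ to an edge of $\mathbf{G}$.

We use Janson's inequality~\cite[Theorem 2.14]{JLR}. Suppose that $\mathbf{X}$ counts the members of a finite list of edge sets that are present in $\mathbf{G}$. Let $\Delta>0$ be at least the expected number of ordered pairs of present members, not necessarily distinct, that share an edge. Then $\mathbb{P}(\mathbf{X}\le\mathbb{E}\mathbf{X}/2)\le\exp(-(\mathbb{E}\mathbf{X})^2/(8\Delta))$.

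\begin{lemma}\label{lem:extensions}
W.h.p.\ $\mathbf{G}$ has the following properties.
\begin{enumerate}
\item[(i)] Every set $B$ of at most $M$ vertices has $\delta(B)\ge0$.
\item[(ii)] For every safe pair $(A,B)$ with $v(B)\le M$, every injection $f:A\to[n]$ has between $\mu/4$ and $4\mu$ extensions to $B$, where $\mu=n^{\delta(B)-\delta(A)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isomorphism, there are $n^{o(\eta)}$ graphs with at most $M$ vertices. By~\eqref{eq:dioph}, each one with $\delta<0$ appears in $\mathbf{G}$ with probability at most $n^{\delta}\le n^{-\eta}$. This proves (i).

For (ii), fix $A,B,f$ and let $\mathbf{X}$ count the extensions, so that $\mu/2\le\mathbb{E}\mathbf{X}\le\mu$. Let $m=\lceil\ln^2n\rceil$. Condition on the presence of some edges inside a set $W\supseteq f(A)$ with $|W|\le mM$, and sort the potential extensions $g$ by $C=g^{-1}(W)$. Those with $C=A$ contribute at most $\mu$ to the conditional expectation of $\mathbf{X}$. The others contribute at most
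\begin{equation}\label{eq:overlap}
\sum_{A\subsetneq C\subseteq B}|W|^{|C\setminus A|}\,n^{\delta(B)-\delta(C)}\le2^M(mM)^Mn^{-\eta}\mu\le n^{-\eta/2}\mu.
\end{equation}
So the expectation of $\mathbf{X}$, given the presence of any fewer than $m$ extensions, is at most $2\mu$. By induction, $\mathbb{E}\mathbf{X}^m\le(2\mu)^m$, whence $\mathbb{P}(\mathbf{X}>4\mu)\le2^{-m}$. Two extensions that share a required edge also share a vertex outside $f(A)$. Thus~\eqref{eq:overlap} lets us take $\Delta=n^{-\eta/2}\mu^2$ in Janson's inequality, which gives $\mathbb{P}(\mathbf{X}<\mu/4)\le\exp(-n^{\eta/2}/32)\le2^{-m}$. A union bound over the $n^{M+o(1)}=2^{o(m)}$ choices of $A,B,f$ completes the proof.
\end{proof}

\subsection{Duplicator's strategy}

In each round of the Ehrenfeucht--Fra\"{i}ss\'{e} game on $G_1,G_2$, Spoiler marks a vertex in either graph and Duplicator marks one in the other. Duplicator wins if the marked pairs define an isomorphism of induced subgraphs. By Ehrenfeucht's theorem~\cite{Ehrenfeucht}, Duplicator has a winning strategy in the game with $k$ rounds if and only if $k(G_1,G_2)>k$.

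Call a set of vertices $A$ of a graph \emph{$s$-closed} if $\delta(D)\ge\delta(A)$ for every set of vertices $D\supseteq A$ with $|D\setminus A|\le s$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G_1,G_2$ both have properties (i) and (ii). When $i$ rounds remain, Duplicator maintains an isomorphism $f:A\to A'$ between induced subgraphs of $G_1$ and $G_2$ that includes all marked pairs, such that
\[
A\text{ and }A'\text{ are $s_i$-closed},\qquad|A|\le M-s_i,\qquad\delta(A)\le k-i.
\]
By (i), the empty map will do for $i=k$. Now let $i\ge1$ and $s=s_{i-1}$. By symmetry, we may assume that Spoiler marks a vertex $x$ of $G_1$.

Start with $B=A\cup\{x\}$, for which $\delta(B)\le k-i+1\le k$. As long as $B$ is not $s$-closed, add at most $s$ vertices to it so as to decrease $\delta(B)$. By~\eqref{eq:dioph}, each decrease is at least $cs^{1-d}$. After $\lfloor ks^{d-1}/c\rfloor+1$ steps we would have $\delta(B)<0$ and $|B|\le|A|+1+ks^d/c+s\le M$, contrary to (i). So the process ends with an $s$-closed set $B$ such that
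\[
|B\setminus A|\le1+ks^d/c\le s_i-s,\qquad\delta(B)\le k-i+1.
\]
Since $A$ is $s_i$-closed and $\alpha$ is irrational, $(A,B)$ is safe. By (ii), $f$ has at least $\mu/4$ extensions $g$ to $B$ in $G_2$, where $\mu=n^{\delta(B)-\delta(A)}$.

Call $g$ \emph{bad} if some set $D'\supseteq g(B)$ with $|D'\setminus g(B)|\le s$ has $\delta(D')<\delta(B)$. In that case, identifying $g(B)$ with $B$ turns $D'$ into a graph $D$ that contains $B$ as a subgraph, and $g$ is the restriction of an extension of $f$ to $D$. The pair $(A,D)$ is safe because $A'$ is $s_i$-closed. Also $\delta(D)\le\delta(B)-\eta$, by~\eqref{eq:dioph} or, if $D$ has no new vertices, because $\eta\le\alpha$. There are $n^{o(\eta)}$ possibilities for $D$, so by (ii) at most $n^{o(\eta)}\cdot4n^{-\eta}\mu<\mu/4$ extensions $g$ are bad.

Choose $g$ that is not bad. Taking $D'=g(B)$ shows that $g(B)$ spans no extra edges, so $g$ is an isomorphism of induced subgraphs. The remaining choices of $D'$ show that $g(B)$ is $s$-closed. Duplicator marks $g(x)$ and replaces $f$ by $g$, which restores the invariant. Hence $k(G_1,G_2)>k$, and the theorem follows from Lemma~\ref{lem:extensions}.
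\end{proof}

\section{Final remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:rational} together give $\mathbf{k}_\alpha=O_p(\ln\ln n)$ for all $\alpha\in(0,1)$.

Variables can be reused in the proof of Lemma~\ref{lem:depth}, so our distinguishing sentence needs only $r+T+2$ of them, a number that depends on $\alpha$ alone. On the other hand, unlike the sentence in~\cite{HZ}, it is not existential, and we do not know whether existential sentences achieve depth $O(\ln\ln n)$.

For $\alpha$ of finite irrationality measure, w.h.p.\ $\mathbf{k}_\alpha$ is both $\Omega(\ln\ln\ln n)$ and $O(\ln\ln n)$. It would be interesting to close this gap, perhaps by letting the number of parents grow from layer to layer.

\end{document}
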